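# Stable traveling bursts and standing bursts in a three-scale reaction-diffusion model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the winged-cusp reaction-diffusion model of Franci and Sepulchre. We prove that it has nonlinearly stable traveling bursts whenever both time-scale ratios are small and time-scale separation dominates space-scale separation. No genericity and no order of limits is required, the adaptation variables may diffuse, and the number of spikes is unbounded. We also prove the conjectured existence of standing bursts, uniformly in both space-scale ratios, and show that their skeleton does not extend to the pitchfork singularity.

## 1. Introduction

In [FS], Franci and Sepulchre introduced a reaction-diffusion model with three scales and one nonlinearity, an unfolding of the winged cusp. Their main theorem [FS, §6.1] gives a traveling burst when the adaptation variables do not diffuse. It holds for almost every small value of one time-scale ratio, once the other ratio lies below a threshold that depends on the first. They left open the persistence of the burst under diffusion of the adaptation variables, its stability, and the existence of standing bursts (their Conjecture 1).

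We answer these three questions.

- Traveling bursts exist for all small values of four independent scale ratios, near an explicit parameter region. Their number of spikes can be prescribed in a range that grows with the scale separation (Theorem 6.1).
- These bursts are nonlinearly stable in the whole regime in which [FS, §8.2] predicts stability (Theorem 6.2).
- Standing bursts exist for all small values of both space-scale ratios, under the geometric conditions with which [FS] builds their skeleton (Theorem 6.3). These conditions cannot be met close to the pitchfork (Proposition 6.4).

The main difficulty is uniformity. When the ultraslow ratio tends to zero and the other ratios stay fixed, the number of spikes diverges, so the Exchange Lemma cannot simply be applied finitely many times.

The model and the two skeletons are due to [FS]. Shooting through isolating blocks goes back to Conley and Carpenter [C1], and Carpenter [C2] used it to construct finite wave trains and bursts in Hodgkin–Huxley systems. For the FitzHugh–Nagumo equation, stability is known for the fast pulse [J, Y], for that pulse with equal diffusion rates [CJ], and for periodic wave trains [E, ACRS]. Standing pulses are constructed in [D, JR], and pulses of a three-component system in [DHK]. Our reduction of the eigenvalue problem to interface shifts is in the spirit of the SLEP method [NF], and exponential weights go back to [S]. We know of no earlier stability theorem for bursts of this model and no earlier proof of the conjecture.

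Sections 2 and 3 set up the equations and the method. Sections 4, 5 and 6 treat the fine, medium and gross scales, and the theorems are stated in Section 6. Section 7 lists what remains open. The proofs are in Appendices A–C.

## 2. The model and its scale ratios

The model is
$$\tau_uu_t=D_uu_{xx}+g(u,w,z),\qquad \tau_ww_t=D_ww_{xx}+u-w,\qquad \tau_zz_t=D_zz_{xx}+u-z,\tag{2.1}$$
with parameters $p=(\lambda,\alpha,\beta,\gamma)$ and
$$g=-u^3+\beta u+\gamma u(\lambda+w)-(\lambda+w)^2-\alpha-z .$$
A rest state has the form $(u_0,u_0,u_0)$. The scale ratios of [FS] are $\varepsilon_s=\tau_u/\tau_w$, $\varepsilon_{us}=\tau_u/\tau_z$, $\delta_l=\sqrt{D_u/D_w}$ and $\delta_{ul}=\sqrt{D_u/D_z}$. We measure $t$ in units of $\tau_u$ and $x$ in units of $\sqrt{D_u}$.

For traveling waves put
$$\varepsilon=\varepsilon_s,\qquad \eta=\varepsilon_{us}/\varepsilon_s,\qquad \theta_1=(\varepsilon_s/\delta_l)^2,\qquad \theta_2=(\varepsilon_{us}/\delta_{ul})^2 .$$
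With $\varepsilon_1=\varepsilon$, $\varepsilon_2=\varepsilon\eta$ and $d_i=\theta_i/\varepsilon_i$, a wave depending on $\xi=x+ct$ solves
$$u''-cu'+g=0,\qquad d_1w''-cw'+\varepsilon_1(u-w)=0,\qquad d_2z''-cz'+\varepsilon_2(u-z)=0.\tag{2.2}$$
A dot denotes $d/d\tau$, where $\tau=\varepsilon\xi/c$. Time-scale separation dominates space-scale separation when $\theta_1,\theta_2\ll1$. (The two three-scale displays in [FS, §8.2] are interchanged relative to the text around them. We follow the text.) The coefficients $d_i$ may be zero or arbitrarily large. The case treated in [FS] is $\theta_1=\theta_2=0$.

For standing waves put $\delta=\delta_l$, $\tilde\delta=\delta_{ul}/\delta_l$, $\xi=x$ and $\tau=\delta\xi$. Then
$$u''+g=0,\qquad \ddot w=w-u,\qquad \dot z=\tilde\delta v,\qquad \dot v=\tilde\delta(z-u).\tag{2.3}$$

A wave has *$N$ spikes* if $u$ has exactly $2N$ zeros.

## 3. Methodology

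### 3.1. Uniformity through sequences

We fix a base point $p_0$ with $\gamma=0$ and set
$$\mu=\varepsilon+\eta+\theta_1+\theta_2+|p-p_0|\quad\text{(traveling)},\qquad \mu=\delta+\tilde\delta+|p-p_0|\quad\text{(standing)}.$$
Constants $C$ do not depend on $\mu$, on $N$, or on the spectral parameter. The symbol $o(1)$ refers to $\mu\to0$ and is uniform in the same sense. We often argue along a sequence of counterexamples with $\mu\to0$, and we extract subsequences without comment.

Because $|p-p_0|$ is part of $\mu$, all limiting objects are those of $p_0$, and the results hold on open subsets of $\mathbb R^4$. The rest state of $p_0$ will be nondegenerate, and $u_0$ also denotes its continuation to $p$.

### 3.2. Shooting with several parameters

**Lemma 3.1.** *Let $[-1,1]^n=Z_0\supset Z_1\supset\dots\supset Z_n$ be closed sets. Suppose that each $Z_{i-1}\setminus Z_i$ is the disjoint union of two relatively open sets $O_i^\pm\supset Z_{i-1}\cap\{x_i=\pm1\}$. Then $Z_n\ne\emptyset$.*

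*Proof.* Define $\Phi_i=\pm\min\{1,\operatorname{dist}(\cdot,Z_i)\}$ on $O_i^\pm$, and $\Phi_i=0$ on $Z_i$. This function is continuous on $Z_{i-1}$. By Tietze's theorem it extends to the cube with $\pm\Phi_i\ge0$ on $\{x_i=\pm1\}$. The Poincaré–Miranda theorem gives a common zero of the $\Phi_i$. It lies in $Z_1$, hence in $Z_2$, and so on. ∎

## 4. Fine-scale analysis: fronts and itineraries

For $\gamma=0$ we have $g=f(u)-s$, where
$$f(u)=\beta u-u^3,\qquad y=\lambda+w,\qquad s=y^2+\alpha+z .$$
Put $u_f=\sqrt{\beta/3}$ and $s_f=2u_f^3$. The equation $f(u)=s$ has a lower sheet $U_-(w,z)<-u_f$ for $s>-s_f$, and an upper sheet $U_+(w,z)>u_f$ for $s<s_f$. Both decrease with $s$. Write $G=\partial_wU_\pm=-g_w/g_u=2y/f'(U_\pm)$. Then
$$\beta\ge\tfrac13,\ \ \alpha+z>-s_f\quad\Longrightarrow\quad U_-\text{ exists for all }w,\text{ and }G<1\text{ on it}.\tag{4.1}$$
Indeed, if $U_-=-u_f-t$, then $y^2<3u_ft^2+t^3$ and $|f'|=6u_ft+3t^2$, while $u_f\ge\frac13$.

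For $|s|<s_f$ let $U_m(s)$ be the middle root. The layer equation $u''-cu'+f(u)-s=0$ has a monotone upward front of speed $c_\uparrow(s)=-3U_m(s)/\sqrt2$, and a downward front of speed $-c_\uparrow(s)$. The function $c_\uparrow$ is odd and decreasing. By monotonicity of the phase portrait in $c$, the unstable separatrix overshoots the opposite saddle if $c$ exceeds the front speed, and undershoots it if $c$ is smaller.

**Boxes.** We shall consider $O(\mu)$ perturbations of the layer equation, with parameters $P\approx(w,z)$ that satisfy $P'=O(\mu)$ and lie in a compact part of the domain of the current sheet. Let $\nu_-<0<\nu_+$ be the eigenvalues of the saddle, and write
$$u-U_\pm(P)=A+B,\qquad u'=\nu_+A+\nu_-B .$$
The *box* of the sheet is $\{|A|,|B|\le r\}$. For $r$ small and $\mu\ll r$, orbits enter transversally across $|B|=r$ and leave transversally across $|A|=r$. The exit face that looks toward the other sheet is *inner*, and the other is *outer*. If an orbit stays in a box on an interval $I$, variation of constants gives
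$$|A|+|B|\le C\mu+Ce^{-\operatorname{dist}(\xi,\partial I)/C}.\tag{4.2}$$

**Itineraries.** An itinerary is a finite list of stages, spent alternately in the two boxes. Each stage $j$ except the last carries a function $\Gamma_j$ of the slow variables and a sign $\epsilon_j$, with the following properties for a small $h>0$.

- The stage starts with $\Gamma_j\le-2h$. Unless the orbit leaves the box, $\Gamma_j$ reaches $h$, and $\dot\Gamma_j\ge1/C$ when $|\Gamma_j|\le2h$.
- For $|\Gamma_j|\le 2h$, the difference between $c$ and the speed of the front leaving the sheet has the sign of $-\epsilon_j\Gamma_j$.

The *label* $\ell_j$ is decided by the first of the following events.

- If the orbit hits the outer face, or $\Gamma_j$ reaches $h$, then $\ell_j=+1$.
- If it hits the inner face with $\Gamma_j\le-h$, then $\ell_j=-1$.
- If it hits the inner face with $|\Gamma_j|<h$, then stage $j+1$ starts a fixed time $T_1$ later, and $\ell_j=-\epsilon_j\ell_{j+1}$.

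In the last stage, an outer exit has label $+1$ and an inner exit has label $-1$. The label of the remaining orbits will be specified so that the sets where it equals $\pm1$ are open.

**Lemma 4.1.** *Choose $r$ small, then $T_1$ large and $h$ small, and then $\mu$ small. In a continuous family of orbits whose slow variables stay in the given compact sets while the labels are decided, the sets $\{\ell_j=\pm1\}$ are open. An orbit with $\ell_j=0$ reaches the last stage with label $0$. As $\mu\to0$, any jump that is preceded and followed by stays of diverging length converges to a front.*

*Proof.* At $\Gamma_j=0$ the separatrix is a front. From a time $T_1$ after its exit, it lies in the interior of the next box. For small $h$, the separatrix is in that interior at time $T_1$ whenever $|\Gamma_j|\le h$. If $h/2\le|\Gamma_j|\le h$, it then leaves in bounded time, through the outer face in case of overshoot and through the inner face in case of undershoot.

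A true orbit that exits with $|\Gamma_j|\le h$ has been in the box for a time that diverges as $\mu\to0$. Its limit stays in the box for all negative times, so it is the separatrix. Hence the true orbit behaves in the same way for small $\mu$. In particular, inner exits with $h/2\le|\Gamma_j|\le h$ have $\ell_j=\operatorname{sign}\Gamma_j$, in agreement with the first two rules.

All events are transversal, so openness follows by backward induction on $j$. Finally, a limit that stays in the two boxes on two half-lines is a front. ∎

## 5. Medium-scale analysis: frozen cycles

### 5.1. Traveling case

Put $y_0=\lambda+u_0$. When $\gamma=0$, the triple $(\beta,u_0,y_0)$ determines $p$. Let $\mathcal P$ be the set of parameters with
$$\gamma=0,\qquad \tfrac13\le\beta\le\tfrac34,\qquad -\sqrt\beta<u_0<-\sqrt{\beta/3},\qquad 0<-2y_0<\min\{3u_0^2-\beta,\,-u_0\}.\tag{5.1}$$
This set accumulates at the pitchfork $\beta=\frac13$, $u_0=-\frac13$, $y_0=0$. Near that point it contains the parameters used in [FS, Appendix A]. At rest we have
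$$0<g_w<-g_u.\tag{5.2}$$

Let $s_0=f(u_0)\in(-s_f,0)$ and $c_*=c_\uparrow(s_0)>0$. Let $q$ be the upward front at $s_0$, with $q(0)=0$. It joins $u_0$ to a value $u_1>u_2:=-u_0$. The downward front of speed $c_*$ is $-q$ and occurs at $s=-s_0$. In the region $y>0$ these fronts sit at
$$w_\uparrow(z)=-\lambda+\sqrt{s_0-\alpha-z},\qquad w_\downarrow(z)=-\lambda+\sqrt{-s_0-\alpha-z}.$$
Put $z_+=u_0+y_0^2$ and $z_-=\max\{u_0,-s_f-\alpha\}$, so that $z_-<z_+$. With $z$ frozen, the reduced flow is $\dot w=U_\pm-w$.

**Lemma 5.1.** *Let $p_0\in\mathcal P$ and $u_0\le z<z_+$.*

*a) We have $u_0<w_\uparrow<0$ and $w_\uparrow<w_\downarrow<u_2$. The reduced flow and the two fronts form a cycle, of period $T(z)$. For $z=u_0$, the upper reduced flow also carries $w=u_0$ to $w_\downarrow$.*

*b) $\Delta(z):=\oint(u-z)\,d\tau>0$.*

*c) The lower reduced flow has an equilibrium $u_*(z)\le u_0$, decreasing in $z$, with $u_*(u_0)=u_0$. If $z>z_-$, it attracts every $w$. We have $G<1$ at $u_*$ and on the arcs in a).*

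*Proof.* a) The bounds $u_0-y_0<w_\uparrow\le u_0-2y_0<0$ follow from (5.1). The inequality $w_\downarrow(u_0)<u_2$ is equivalent to $\beta-u_2^2<2u_2+2y_0$. It holds because $2u_2+2y_0>u_2$ and $u_2+u_2^2>u_f+\beta/3\ge\beta$. On the arcs in question, $U_-\le u_0<w$ and $U_+\ge u_2>w$.

b) Since $\oint(u-w)\,d\tau=0$, we have $\Delta=\oint(w-z)\,d\tau$. On the cycle, $w-z>-\lambda-z_+=|y_0|-y_0^2>0$.

c) The function $f(u)-(\lambda+u)^2$ is convex for $u\le u_0<-\frac13$, and its derivative $g_u+g_w$ is negative at $u_0$. So its derivative is negative for all $u\le u_0$. This gives $u_*$, with $G<1$ there. Attraction follows from (4.1). Where $y\ge0$ we have $G\le0$. On the first upper arc with $y<0$, we have $|f'(U_+)|>3u_0^2-\beta>2|y|$. ∎

Each turn around the cycle raises $z$ by about $\eta\Delta(z)$. We therefore define
$$\mathcal I(z)=\int_{u_0}^z\frac{dz'}{\Delta(z')},\qquad n_\pm=\mathcal I(z_\pm).$$

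The stability of the cycle is governed by four positive rates. Write $y_\uparrow,y_\downarrow$ for the values of $y$ at the jumps, and let $k=2\int e^{-c_*\xi}q'\big/\big(c_*\int e^{-c_*\xi}q'^2\big)$. Put
$$\rho_\uparrow^-=ky_\uparrow(u_2+w_\uparrow),\quad \rho_\uparrow^+=ky_\uparrow(u_1-w_\uparrow),\quad \rho_\downarrow^-=ky_\downarrow(u_2-w_\downarrow),\quad \rho_\downarrow^+=ky_\downarrow(u_1+w_\downarrow),$$
$$\mathcal M(\Lambda)=e^{-\Lambda T}\prod_{i=\uparrow,\downarrow}\frac{1-\Lambda/\rho_i^+}{1+\Lambda/\rho_i^-}.$$

**Lemma 5.2.** *We have $|\mathcal M(\Lambda)|<1$ for $\operatorname{Re}\Lambda\ge0$, $\Lambda\ne0$. Moreover $\log\mathcal M=-m_1\Lambda+m_2\Lambda^2+O(\Lambda^3)$ with $m_1,m_2>0$.*

*Proof.* We have $u_1+w_\downarrow>u_2+w_\uparrow$ and $u_1-w_\uparrow>u_2-w_\downarrow$. Hence $\prod\rho_i^+>\prod\rho_i^-$. Next,
$$2m_2=\sum_i\big[(\rho_i^-)^{-2}-(\rho_i^+)^{-2}\big].$$
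The term $i=\uparrow$ is positive because $w_\uparrow<0$. So the sum decreases if $y_\uparrow$ is replaced by $y_\downarrow$, and it is then positive by the same two inequalities. These two facts give
$$|\mathcal M|^2\le\prod_i\frac{1+|\Lambda/\rho_i^+|^2}{1+|\Lambda/\rho_i^-|^2}<1 .$$
Finally, $m_1=T+\sum_i(1/\rho_i^++1/\rho_i^-)>0$. ∎

### 5.2. Standing case

Standing fronts occur at $w_{L}(z)=-\lambda-\sqrt{-\alpha-z}$ and $w_R(z)=-\lambda+\sqrt{-\alpha-z}$, also when $\gamma\neq0$. The frozen reduced flow is $\ddot w=w-U_\pm$.

Let $\mathcal S$ be the set of parameters with $\gamma=0$, $\beta\ge\frac13$, and a rest state on the lower sheet, for which the following hold at $z=u_0$. First, $-s_f<\alpha+u_0<0$ and $u_0<w_L$. Second, there is $w_M>w_R$, before the fold of the upper sheet, such that $U_+>w$ on $[w_L,w_M]$ and
$$\int_{u_0}^{w_L}(w-U_-)\,dw=\int_{w_L}^{w_M}(U_+-w)\,dw.\tag{5.3}$$
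Condition (5.3) restates the pair of integral inequalities in [FS, Appendix B]. As there, it holds for $\beta=\frac13$ if $\lambda$ is slightly below $1/\sqrt3$ and $\alpha+u_0<0$ is then taken close enough to $0$. In that case the left side is small and positive, and $w_R-w_L$ is as small as we please.

By (4.1), $w=u_0$ is a saddle of the frozen flow. It continues to a branch of saddles $u_*(z)$ with $u_*'<0$. Its separatrix jumps up at $w_L$, passes $w_R$, turns at $w_M$, and returns to $w_R$.

Suppose it jumps down there. Its kinetic energy is less than the left side of (5.3), so it turns on the lower sheet at some $w_m\in(u_0,w_R)$ and comes back to $w_R$. Jumping at each further crossing of $w_R$ produces a cycle. Its turning points are nondegenerate, and $\dot w\ne0$ at its jumps.

## 6. Gross-scale analysis: the main results

### 6.1. Traveling bursts

The skeleton jumps up from rest and winds around the cycles of Lemma 5.1 while $z$ grows. After its $N$th downward jump it stays on the lower sheet and returns to rest along $u_*(z)$.

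**Theorem 6.1.** *Let $p_0\in\mathcal P$, and let $J\subset(n_-,n_+)$ be compact. There is $\mu_0>0$ with the following property. If $\varepsilon,\eta>0$, $\theta_1,\theta_2\ge0$ and*
$$\varepsilon+\eta+\theta_1+\theta_2+|p-p_0|<\mu_0,$$
*then for every integer $N$ with $N\eta\in J$, model (2.1) has a traveling wave with $N$ spikes that is homoclinic to the rest state. As $\mu\to0$, its speed tends to $c_*$, it follows the skeleton in the sense of Lemma A.2, and $\mathcal I(z)=N\eta+o(1)$ at its last jump.*

The interval $(n_-,n_+)$ is the natural one for this skeleton. Below $n_-$ the last arc runs into a fold, and beyond $n_+$ there is no upward front of speed $c_*$.

**Theorem 6.2.** *After decreasing $\mu_0$, every wave of Theorem 6.1 is stable. The spectrum of its linearization lies in $\{\operatorname{Re}\sigma\le-\sigma_0\}\cup\{0\}$ for some $\sigma_0>0$, and $0$ is an algebraically simple eigenvalue. Every solution that starts sufficiently close to the wave in $H^1(\mathbb R)^3$ converges exponentially to a translate of it.*

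The threshold $\mu_0$ is uniform, while the decay rate and the size of the basin depend on the wave. Thus at least of order $1/\eta$ different stable bursts coexist for the same parameters.

### 6.2. Standing bursts

The skeleton of [FS, §6.2] leaves rest along $u_*(z)$ and departs from this branch at some $z=z_h$. It jumps up at $w_L$, passes $w_R$, and then oscillates around $w_R$ until it meets the symmetry set $\{u'=\dot w=v=0\}$.

**Theorem 6.3.** *Let $p_0\in\mathcal S$. There are $\mu_0,n_0>0$ such that the following hold whenever $\delta,\tilde\delta>0$, $\delta+\tilde\delta+|p-p_0|<\mu_0$ and $1\le N\le n_0/\tilde\delta$.*

*a) The limit $\delta=0$ of (2.3) has a locally unique, transverse, symmetric singular homoclinic orbit with $N$ spikes and the itinerary above. It satisfies $N\tilde\delta/C-C\tilde\delta\le z_h-u_0\le CN\tilde\delta$.*

*b) Model (2.1) has an even standing wave with $N$ spikes that is homoclinic to the rest state. For fixed $p$, $\tilde\delta$ and $N$, these waves converge to the orbit in a) as $\delta\to0$.*

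This proves Conjecture 1 of [FS] under the conditions used there to build the skeleton. It does so for all small $\tilde\delta$ instead of almost all, and with a bound on $\delta$ that does not depend on $\tilde\delta$.

The conjecture is worded for a neighborhood of the pitchfork $(\lambda,\alpha+u_0,\beta,\gamma)=(\frac13,-\frac2{27},\frac13,0)$. However, [FS, Appendix B] checks the conditions near $(\lambda,\alpha+u_0)=(1/\sqrt3,0)$. The next result shows that the neighborhood cannot be taken small, even if $z_h$ is allowed to be far from $u_0$.

**Proposition 6.4.** *For parameters sufficiently close to the pitchfork, no orbit of the double singular limit of (2.3) has all of the following properties.*

1. *It leaves rest along the quasi-steady branch of the lower sheet, up to $z=z_h$.*
2. *The frozen separatrix at $z_h$ jumps up at $w_L$ and reaches $w_R$ on the upper sheet.*
3. *The variable $v$ then returns to $0$ while standing fronts exist, that is, while $\alpha+z\le0$.*

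## 7. Discussion

Stability has different sources on different scales. Each interface is stable because of the direction in which the slow flow crosses its jump point. The spike train damps perturbations as they pass from one spike to the next, by Lemma 5.2. This damping is essential when $d_2$ is large, because $z$ then carries information forward across many spikes.

Several cases are not covered. We do not treat the endpoints $N\eta\to n_\pm$, where a fold or a tangency appears. In particular, the orbit drawn in [FS] is the longest member of its family, with $N\eta\to n_+$, and we do not claim uniformity for that member. We do not address the stability of standing bursts. Proposition 6.4 does not exclude standing waves with other itineraries near the pitchfork.

## Appendix A. Proof of Theorem 6.1

Write $(w_1,w_2)=(w,z)$. Choose $M$ larger than $|u-w_i|$ on a neighborhood of the skeleton, and let $[\,\cdot\,]$ be the projection of $\mathbb R$ onto $[-M,M]$. Modify $g$ far from the skeleton so that it is globally Lipschitz. Consider
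$$u''=cu'-g(u,w_1,w_2),\qquad P_i'=\frac{\varepsilon_i}c[u-w_i],\qquad d_iQ_i'=c\,(Q_i-[u-w_i]),\qquad w_i=P_i+\frac{\theta_i}{c^2}[Q_i].\tag{A.1}$$
The variable $Q_i$ is omitted if $d_i=0$. Where the projections are inactive, $w_i'=\varepsilon_iQ_i/c$ and (A.1) is equivalent to (2.2). Whatever the $Q_i$ do, we have $w_i=P_i+O(\mu)$, so Section 4 applies.

**Lemma A.1.** *Let an orbit be in the lower box from $\tau=0$ on. Suppose that initially either $P=(u_0,u_0)$, or $P_2$ lies in a fixed compact subset of $(z_-,z_+)$ and $P_1=w_\downarrow(P_2)+O(h)$. Put $D=P_1-u_*(P_2)$. As long as the orbit stays in the box, $P$ stays in a compact part of the domain of $U_-$ on which $G<1$, and*
$$|D|\le|D(0)|e^{-\tau/C}+o(1),\qquad u_0-o(1)\le P_2\le u_0+|P_2(0)-u_0|e^{-\eta\tau}+o(1).$$

*Proof.* By (4.2), outside two intervals of $\tau$-length $o(1)$,
$$\dot P_1=U_-(P)-P_1+O(\mu),\qquad \dot P_2=\eta\,(U_-(P)-P_2+O(\mu)).$$
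As long as $P$ is in the stated set, $\dot D=-aD+O(\mu)$ with $a\ge1/C$. Also $\dot P_2=\eta(u_*(P_2)-P_2+O(|D|+\mu))$, and $u_*(z)-z$ vanishes at $u_0$ and has slope at most $-1$. These equations give the estimates.

They also confine $P$. By (4.1) and Lemma 5.1c, $P$ comes near the graph of $u_*$ in a bounded time, during which $P_2$ moves by $O(\eta)$, and it stays near that graph afterwards. ∎

**The itinerary.** Let $c\in[c_*-h,c_*+h]$. Denote by $w_{\uparrow}(z,c)$ and $w_\downarrow(z,c)$ the positions in $y>0$ of the fronts of speed $c$. We use stages $j=1,\dots,2N$ with $\epsilon_j=1$ and
$$\Gamma_j=P_1-w_\downarrow(P_2,c)\quad(j\text{ odd}),\qquad \Gamma_j=w_\uparrow(P_2,c)-P_1\quad(j\text{ even}).$$
In the last stage, the label is $0$ if the orbit never leaves the box.

Choose $\iota>0$ with $\mathcal I^{-1}(J)\subset(z_-+2\iota,z_+-2\iota)$. While $u_0-\iota\le P_2\le z_+-\iota$, Lemma 5.1a gives the properties required of $\Gamma_j$. By (4.2), each completed turn follows the frozen cycle up to $O(h)+o(1)$. It therefore increases $P_2$ by $\eta(\Delta(P_2)+O(h)+o(1))$. During the $n$th turn we thus have
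$$\mathcal I(P_2)=n\eta\,(1+O(h)+o(1))+o(1).\tag{A.2}$$
For small $h$ and $n\le N$, this keeps $P_2$ in the stated range and gives $P_2>z_-+\iota$ at the last jump. Lemma A.1 then controls the last stage. So Lemma 4.1 applies, uniformly in $N$.

**Shooting.** Start in the lower box at $\xi=-\xi_0$, with $\xi_0\ge1/\varepsilon$, $P=(u_0,u_0)$ and $B=0$. The shooting parameters are
$$A\in[-r,r],\qquad c\in[c_*-h,c_*+h],\qquad Q_i\in[-M-1,M+1].$$

Let $Z_1$ be the set of data whose first exit from the box occurs through the inner face, exactly at $\xi=0$. Its complement consists of the data with an earlier inner exit and of all the others. Both sets are open, and they contain the faces $A=r$ and $A=-r$ respectively.

On $Z_1$, Lemma A.1 gives $P(0)=(u_0,u_0)+o(1)$, and stage 1 starts at $\xi=T_1$. As in Lemma 4.1, $\ell_1=\pm1$ when $c=c_*\pm h$. Let $Z_2=\{\ell_1=0\}$.

Next remove, for each $i$ in turn, the two sets on which $\pm Q_i>M$ at some time. They are open and contain the corresponding faces. They are disjoint, because $|Q_i|$ increases once it exceeds $M$.

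Lemma 3.1 now yields an orbit that completes the itinerary with all projections inactive. Let $\xi_0\to\infty$ along a subsequence for which the data at $\xi=0$ converge. We obtain a bounded solution of (2.2) on $\mathbb R$. It has $2N$ zeros, one in each jump. By (4.2) and Lemma A.1, it is within $o(1)$ of rest for large $|\xi|$.

**Convergence to rest.** Let $\mathbf w$ be the deviation of $(u,w,z)$ from rest, and let $\mathsf J$ be the Jacobian of $(g,\varepsilon_1(u-w),\varepsilon_2(u-z))$ at rest. Put $\mathsf D=\operatorname{diag}(1,d_1,d_2)$ and $S=\operatorname{diag}(1,g_w/\varepsilon_1,1/\varepsilon_2)$, with $g_w$ evaluated at rest. Then
$$S\mathsf J=\begin{pmatrix}g_u&g_w&-1\\ g_w&-g_w&0\\ 1&0&-1\end{pmatrix}.\tag{A.3}$$
By (5.2), its symmetric part is negative definite, independently of the scale ratios.

Hence $\mathcal E=\langle S\mathbf w,\frac c2\mathbf w-\mathsf D\mathbf w'\rangle$ satisfies $\mathcal E'\le-|\mathbf w|^2/C$ in a neighborhood of rest whose size does not depend on $\mu$. Since $\mathcal E$ and $\mathbf w'$ are bounded, $\mathbf w\in L^2$ and $\mathbf w\to0$ at $\pm\infty$.

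The following lemma summarizes the shape of the wave and completes the proof. Let $0=\xi_1<\dots<\xi_{2N}$ be the zeros of $u$, after a translation, and put $\tau_j=\varepsilon\xi_j/c$.

**Lemma A.2.** *We have $|\dot w|\le C$, $|\dot z|\le C\eta$ and $1/C\le\tau_{j+1}-\tau_j\le C$. As $\mu\to0$, we have $c\to c_*$, and $u(\xi_j+\cdot)\to q_j:=(-1)^{j+1}q$ in $C^1_{\rm loc}$. Also $u-U_\pm(w,z)\to0$ as the distance in $\xi$ from the zeros diverges.*

*Center the waves at arbitrary points. Along a subsequence, $z$ tends to a constant and $w$ tends to one of the following* chains*, locally uniformly in $\tau$:*

- *(a) a constant $u_*(z)$;*
- *(b) rest, then the first jump and the first upper arc, then the cycle forever;*
- *(c) the cycle for all $\tau$;*
- *(d) the cycle for all past times, then a last lower arc that tends to $u_*(z)$.*

*On all chains, $g_u\le-1/C$ and $G\le1-1/C$ away from the jumps.*

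*Proof.* The bounds on $\dot w$ and $\dot z$ follow from $|Q_i|\le M$, or directly from (2.2) if $d_i=0$. By Lemma 4.1 the jumps converge to fronts. So $c\to c_*$ and $\Gamma_j\to0$, and the term $O(h)$ in (A.2) can be dropped. The rest follows from (4.2), Lemmas 5.1 and A.1, and $N\to\infty$. ∎

## Appendix B. Proof of Theorem 6.2

Write $\mathbf X=(\phi,\psi,\zeta)$ and $X=(\phi,\psi)$. Put $L=\partial_\xi^2-c\partial_\xi+g_u$ and
$$\mathcal AX=\big(L\phi+g_w\psi,\ \ d_1\psi''-c\psi'+\varepsilon(\phi-\psi)\big).$$
The linearization is
$$\mathcal L\mathbf X=\big(\mathcal AX-(\zeta,0),\ \ d_2\zeta''-c\zeta'+\varepsilon\eta(\phi-\zeta)\big).$$
It annihilates $\mathbf X_0=(u',w',z')$, so $\mathcal AX_0=(z',0)$. We write the spectral parameter as $\sigma=\varepsilon\Lambda$. The *shift* of the $j$th interface is $b_j=\phi(\xi_j)/u'(\xi_j)$.

### B.1. Weights and essential spectrum

Put
$$\kappa=\min\Big\{\eta^{1/3},\frac{c^2\eta}{2\theta_2}\Big\},\qquad \varpi=e^{\kappa\tau}=e^{\kappa'\xi}.$$
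Then $\kappa\to0$, $\eta=o(\kappa)$, and $\kappa'\le c/(2\max\{1,d_1,d_2\})$.

For $0\le\operatorname{Re}\nu\le\kappa'$ and $d\in\{1,d_1,d_2\}$, we have $\operatorname{Re}(d\nu^2-c\nu)\le0$. By (A.3), the matrix $\mathsf D\nu^2-c\nu+\mathsf J-\sigma$ is then invertible for $\operatorname{Re}\sigma\ge-\sigma_1$, with some $\sigma_1\in(0,\varepsilon_2/2]$. This has two consequences.

First, $\mathcal L-\sigma$ is Fredholm of index zero in that half-plane. Its eigenvalues there form a bounded set. Indeed, the last two equations give $\|\psi\|_2,\|\zeta\|_2\le2\|\phi\|_2$, and the first then forces $\phi=0$ for large $|\sigma|$. So these eigenvalues are finite in number.

Second, the deviation of the wave from rest is $o(\varpi)$ as $\xi\to-\infty$, for each fixed wave. The same holds for eigenfunctions and generalized eigenfunctions with $\operatorname{Re}\sigma\ge0$.

It therefore suffices to exclude nonzero eigenvalues with $\operatorname{Re}\sigma\ge0$, and to prove that $0$ is simple. Nonlinear stability then follows from a general theorem [GLS]; see [H] when all $d_i>0$. That theorem concerns smooth reaction-diffusion systems with a nonnegative diagonal diffusion matrix. It states that a traveling wave whose spectrum is as in Theorem 6.2 is exponentially orbitally stable in $H^1$, with asymptotic phase.

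Fix a small $\nu>0$. We require $2\nu$ to be less than $|\operatorname{Re}\nu'|$ for every root of $\nu'^2-c\nu'+g_u=\sigma$, with $\operatorname{Re}\sigma\ge0$ and $g_u$ evaluated on the slow arcs of any chain. Put
$$\omega(\xi)=\varepsilon+\sum_je^{-\nu|\xi-\xi_j|},\qquad \|X\|_{\varpi_*}=\sup\frac1{\varpi_*}\Big(\frac{|\phi|}\omega+\frac{|\psi|}\varepsilon\Big).$$
Here $\varpi_*$ is any positive weight with $|\dot\varpi_*|\le2\varpi_*$.

For $\operatorname{Re}\sigma\ge0$, the operator $\varepsilon_i(\sigma+\varepsilon_i+c\partial-d_i\partial^2)^{-1}$ is convolution with
$$K_i(\xi)=\frac{\varepsilon_i}{R_i}\exp\frac{c\xi-R_i|\xi|}{2d_i},\qquad R_i=\sqrt{c^2+4d_i(\sigma+\varepsilon_i)} .$$
For $d_i=0$ we take the one-sided limit of this kernel.

We have $\operatorname{Re}R_i\ge c$, and so $|K_2|/\varpi\le C\varepsilon\eta\,e^{-\kappa|\tau|}$. Since the zeros are at least $1/(C\varepsilon)$ apart, any even majorant $\bar K$ that decreases in $|\xi|$ satisfies $\bar K*\omega\le C(\sup\bar K+\varepsilon\int\bar K)$. Hence
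$$|K_1|\le C\varepsilon e^{-|\tau|/2},\qquad |K_2|*(\omega\varpi)\le C\varepsilon\frac\eta\kappa\,\varpi.\tag{B.1}$$

If $\kappa=c^2\eta/(2\theta_2)$, then $\kappa'=c/(2d_2)$, and $|K_2|/\varpi=\varepsilon_2|R_2|^{-1}e^{-\operatorname{Re}R_2|\xi|/(2d_2)}$. Using $|R_2|^2\ge\max\{c^2,4d_2|\sigma|\}$ and $\operatorname{Re}R_2\ge|R_2|/\sqrt2$, we get the sharper bounds
$$|K_2|*(\omega\varpi)\le C\varepsilon\Big(\eta+\frac\eta{\kappa+|\Lambda|}\Big)\varpi,\qquad |K_2'|*\varpi\le C\varepsilon\eta\,\varpi.\tag{B.2}$$

For $\sigma=0$ and either value of $\kappa$, direct integration gives
$$K_1*\varpi\le\varpi,\qquad K_2*\varpi\le\frac{2\eta}\kappa\varpi,\qquad |K_i'|*\varpi\le C\varepsilon_i\varpi.\tag{B.3}$$

### B.2. Four lemmas

**Lemma B.1.** *Let $\operatorname{Re}\sigma\ge0$, let $\Omega>0$ satisfy $|\Omega'|\le2\nu\Omega$, and let $\phi=O(\Omega)$. Then*
$$\sup\frac{|\phi|}\Omega\le C\sup\frac{|(L-\sigma)\phi|}\Omega+C\max_j\frac{|\phi(\xi_j)|}{\Omega(\xi_j)} .$$
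*The last term can be omitted if $|\sigma|$ is bounded below.*

*Proof.* For large $|\sigma|$, use the Green function of $\partial^2-c\partial-\sigma$, whose weighted $L^1$ norm is $O(1/|\sigma|)$.

Otherwise, center a sequence of counterexamples where $|\phi|/\Omega$ is nearly maximal. The limit is a nonzero solution of $(L_\infty-\sigma)\phi=0$ with $|\phi|\le Ce^{2\nu|\xi|}$. Here $L_\infty$ either has constant coefficients or is the linearization at the front $q$.

The choice of $\nu$ excludes the first case. In the second case, $e^{-c_*\xi/2}\phi$ is an $L^2$ eigenfunction of a self-adjoint Schrödinger operator whose ground state is $e^{-c_*\xi/2}q'$. So $\sigma=0$ and $\phi$ is a multiple of $q'$. But $\phi$ vanishes at the zero of $q$, a contradiction. ∎

**Lemma B.2.** *With $\varpi_0=\min\{1,\varpi\}$, we have*
$$|u-u_0|\le C\varpi_0,\qquad \|X_0\|_{\varpi_0}\le C,\qquad |z'|\le C\varepsilon\eta\,\varpi_0 .$$

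*Proof.* Let $V=\max|u-u_0|/\varpi$. By (B.3), $|w-u_0|\le V\varpi$ and $|z-u_0|=o(1)V\varpi$.

For $\xi\le-C$ the wave is near rest. If the maximum is attained there, the maximum principle for the $u$-equation and (5.2) give $V\le(1-1/C)V$, which is impossible. So $V\le C$.

Now (B.3) and Lemma A.2 give the bounds on $w'$ and $z'$. Lemma B.1 with $\Omega=\omega\varpi_0$, applied to $Lu'=z'-g_ww'$, gives the bound on $u'$. ∎

On a chain, we say that $X$ *converges* to $\hat X=((b_j),\hat\psi)$ if two conditions hold. At each jump, $\phi(\xi_j+\cdot)\to b_jq_j'$ locally uniformly in $\xi$. Away from the jumps, $c\psi/\varepsilon\to\hat\psi$ locally uniformly in $\tau$.

Put $k_j=-ky$ at upward jumps and $k_j=ky$ at downward jumps. Superscripts $\mp$ denote the values just before and just after a jump.

**Lemma B.3.** *Let*
$$\mathcal AX=\varepsilon F+\varepsilon(H,0),\tag{B.4}$$
*with $\|X\|_{\varpi_*},\|F\|_{\varpi_*}\le C$ and $\sup|H|/\varpi_*\to0$. Center at any points $\tau_*$ and divide by $\varpi_*(\tau_*)$. Then a subsequence of $X$ converges to some $\hat X$. If $F$ converges to $((b_j^F),\hat\psi^F)$, then*
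$$\dot{\hat\psi}=(G-1)\hat\psi-\hat\psi^F\ \text{ on the arcs},\qquad b_j^F=k_j(\hat\psi^--b_j\dot w^-)=k_j(\hat\psi^+-b_j\dot w^+).\tag{B.5}$$
*If $\|X\|_{\varpi_*}=1$, the centers can be chosen so that $\hat X\ne0$.*

*Proof.* Write $F=(\phi^F,\psi^F)$. At a jump put $(\tilde\phi,\tilde\psi)=X-b_jX_0$. Then $\tilde\phi(\xi_j)=0$ and
$$L\tilde\phi=-g_w\tilde\psi+\varepsilon\phi^F+\varepsilon H-b_jz'.\tag{B.6}$$
Lemma B.1 with $\Omega=e^{\nu|\xi-\xi_j|}$ gives $|\tilde\phi|\le C\varepsilon\Omega$. The other zeros contribute $O(e^{-1/(C\varepsilon)})$ to this estimate. So $\phi(\xi_j+\cdot)\to b_jq_j'$.

On compact subsets of $(\tau_{j-1},\tau_{j+1})$ we also have $|\tilde\phi|\le C\omega$. Hence $E=\tilde\phi-\tilde\psi-\psi^F$ satisfies $\int_I|E|\,d\xi\le C|I|+o(1)$, where $|I|$ is the $\tau$-length of the interval $I$. The second component of (B.4) gives
$$(c\tilde\psi-d_1\tilde\psi')'=\varepsilon E,\qquad d_1\tilde\psi'(\xi)=\varepsilon\int_\xi^\infty e^{-c(\xi'-\xi)/d_1}E\,d\xi' .$$
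The last kernel has $\tau$-width $\theta_1/c^2\to0$, so $d_1\tilde\psi'=o(\varepsilon)$. Therefore $c\tilde\psi/\varepsilon$ converges uniformly, across the jump, to a Lipschitz function $\chi$.

Away from the jumps the same argument applies to $X$ itself. It applies in particular to $X_0$, whose limit is $\hat X_0=((1),\dot w)$. Thus $\chi=\hat\psi-b_j\dot w$ on both sides of the jump.

Away from the jumps, $\phi/\varepsilon$ is bounded. On the $\xi$-scale it converges to the bounded solution of a constant-coefficient equation, so $\phi-G\psi=o(\varepsilon)$. This gives the equation on the arcs.

At the jump, divide (B.6) by $\varepsilon$. The limit of $\tilde\phi/\varepsilon$ solves an equation for $L_\infty$ with right side $b_j^Fq_j'+2y\chi(\tau_j)/c_*$. Multiplying by $e^{-c_*\xi}q_j'$ and integrating gives $b_j^F=k_j\chi(\tau_j)$.

Finally, Lemma B.1 with $\Omega=\omega\varpi_*$ gives
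$$\|X\|_{\varpi_*}\le C\sup\frac{|\psi|}{\varepsilon\varpi_*}+C\max_j\frac{|b_j|}{\varpi_*(\tau_j)}+o(1).$$
Center where one of these two terms is bounded below. The uniform convergence of $c\tilde\psi/\varepsilon$ shows that $\hat X\neq0$. ∎

On the cycle, $\rho^\mp=\pm k_j\dot w^\mp$. If $\hat F=\Lambda\hat X$, then (B.5) says that $\hat\psi/\dot w$ is multiplied by $e^{-\Lambda\tau}$ along an arc, and that it equals $b_j(1\pm\Lambda/\rho^\mp)$ on the two sides of a jump. Hence
$$b_j=\mathcal M(\Lambda)\,b_{j-2}.\tag{B.7}$$

Let $\pi$ be the projection of $\mathbb R$ onto $[\tau_1,\tau_{2N}]$, and put $\varpi_j=\varpi\,e^{|\pi(\tau)-\tau_j|}$ for $1\le j\le2N$.

**Lemma B.4.** *If (B.4) holds, $b_j=0$ and $\|X\|_{\varpi_j}<\infty$, then*
$$\|X\|_{\varpi_j}\le C\|F\|_{\varpi_j}+C\sup|H|/\varpi_j .$$

*Proof.* Otherwise Lemma B.3 yields a nonzero solution of (B.5) with $\hat F=0$, bounded by the limit of the weight. That limit is constant on the rest arc of a chain (b) and on a chain (a). Since $G<1$, we get $\hat\psi=0$ there. This excludes chains (a).

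On the other chains, (B.5) gives $\hat X=b\hat X_0$ for a constant $b$. If jump $j$ belongs to the chain, then $b=0$. If it does not, the chain has infinitely many jumps in the direction of $\tau_j$, and the weight tends to zero along them. Again $b=0$, a contradiction. ∎

### B.3. Exclusion of eigenvalues

Suppose that, along a sequence with $\mu\to0$, there is a nonzero eigenvalue with $\operatorname{Re}\sigma\ge0$, or that $0$ is not simple. We distinguish three cases.

**Case 1: $|\Lambda|\to\infty$.** Normalize the eigenfunction by $\sup(|\psi|+|\zeta|)/(\varepsilon\varpi)=1$. Then $|(L-\sigma)\phi|\le C\varepsilon\varpi$.

We claim that $\bar b=\max_j|b_j|/\varpi(\tau_j)\to0$. If $|\sigma|$ is bounded below, this follows from Lemma B.1. Suppose that $\sigma\to0$ and that $\bar b$ is bounded below. At a maximizing index $j$, the function $\tilde\phi=(\phi-b_ju')/(\sigma b_j)$ vanishes at $\xi_j$ and satisfies
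$$(L-\sigma)\tilde\phi=u'+O(|\Lambda|^{-1})e^{|\tau-\tau_j|}.$$
By Lemma B.1 with $\Omega=e^{\nu|\xi-\xi_j|}$, it converges to a solution of $L_\infty\tilde\phi=q_j'$. Integration against $e^{-c_*\xi}q_j'$ shows that no such solution exists. This proves the claim.

Lemma B.1 now gives $|\phi|\le C(\varepsilon+\bar b\,\omega)\varpi$. By (B.1), $\zeta=K_2*\phi=o(\varepsilon\varpi)$. Center at a point where $|\psi|\ge\varepsilon\varpi/2$, and rescale so that $\varpi=1$ there. Then $\phi/\varepsilon$ is the sum of a locally bounded function and a term that tends to $0$ in $L^1_{\rm loc}(d\tau)$.

Away from the jumps, let $E_\phi$, $E_\psi$ and $E_{\phi\psi}$ be the weak limits of $|\phi/\varepsilon|^2$, $|\psi/\varepsilon|^2$ and $\operatorname{Re}(\phi\bar\psi)/\varepsilon^2$. The last two sequences do not concentrate at the jumps. Multiply the first two equations by $\bar\phi$ and $\bar\psi$, take real parts, and use $\operatorname{Re}\sigma\ge0$. In the limit,
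$$E_\phi\le GE_{\phi\psi}\ \text{ a.e.},\qquad \dot E_\psi\le2(E_{\phi\psi}-E_\psi)\ \text{ in }\mathcal D'(\mathbb R).$$
Since $E_{\phi\psi}^2\le E_\phi E_\psi$, we get $E_{\phi\psi}\le\max\{G,0\}E_\psi$, and hence $\dot E_\psi\le-E_\psi/C$. But $E_\psi\le1$ on all of $\mathbb R$. So $E_\psi=0$, and then $E_\phi=0$.

Thus $\phi/\varepsilon\to0$ in $L^1_{\rm loc}(d\tau)$. By (B.1), $\psi=K_1*\phi$ is $o(\varepsilon)$ at the center, a contradiction.

**Case 2: $\Lambda$ tends to a finite nonzero limit.** Normalize by $\|X\|_\varpi=1$. By (B.1), $\zeta=o(\varepsilon\varpi)$. Lemma B.3 yields a nonzero bounded solution of (B.5) with $\hat F=\Lambda\hat X$.

On a chain (a), and on the rest arc of a chain (b), boundedness gives $\hat\psi=0$. On a chain (b) it follows that $\Lambda b_1=0$, and then that $(\Lambda+\rho^-)b_j=0$ at each later jump in turn. On chains (c) and (d), boundedness in the past, (B.7) and Lemma 5.2 force all $b_j=0$. So $\hat X=0$ on every chain, a contradiction.

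**Case 3: $\Lambda\to0$, or $0$ is not simple.** Subtract a multiple of $\mathbf X_0$ from the eigenfunction or generalized eigenfunction. We obtain $\mathbf X\ne0$ and $m\in\mathbb C$ with
$$(\mathcal L-\sigma)\mathbf X=\varepsilon m\mathbf X_0,\qquad b_1=0 .$$
Equivalently,
$$\mathcal AX=\varepsilon(\Lambda X+mX_0)+(\zeta,0),\qquad \zeta=K_2*(\phi-mz'/\eta).\tag{B.8}$$
If $X=0$, then $m=0$ and $\zeta=0$. So we may normalize by $\|X\|_\varpi=1$. Put $\mathsf Z=\sup|\zeta|/(\varepsilon\varpi)$.

*Step 1: $|m|\le C\mathsf Z$.* Suppose instead that $\mathsf Z=o(|m|)$. Lemma B.4 with $j=1$ gives $\|X\|_{\varpi_1}\le C|m|$, after absorbing the term $\Lambda X$. Centered at the first jump, $X/m$ then converges to a solution of (B.5) with $\hat F=\hat X_0$. On the rest arc, $\dot w=0$ and $\hat\psi=0$. The condition at the first jump becomes $1=0$, which is absurd.

*Step 2: $\mathsf Z=o(\kappa)$.* By (B.1) and Step 1, $\mathsf Z\le C\eta/\kappa$. This settles the case $\kappa=\eta^{1/3}$.

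For either value of $\kappa$, the function $Y_j=X-b_jX_0$ satisfies
$$\mathcal AY_j=\varepsilon(\Lambda X+mX_0)+(\zeta-b_jz',0).\tag{B.9}$$
Lemma B.2 gives $|b_jz'|\le C\varepsilon\eta\,\varpi_j$. So Lemma B.4 yields
$$\|Y_j\|_{\varpi_j}\le C\mathsf e,\qquad \mathsf e:=|\Lambda|+\mathsf Z+\eta=o(1).\tag{B.10}$$
In particular, $|b_{j+1}-b_j|\le C\mathsf e\,\varpi(\tau_j)$.

Let $b(\xi)$ interpolate the $b_j$ linearly, and be constant outside $[\xi_1,\xi_{2N}]$. By (B.10),
$$\phi=\big(b\,(u-u_0)\big)'+O(\mathsf e\,\omega\varpi),\qquad |b\,(u-u_0)|\le C\varpi .$$
If $\kappa=c^2\eta/(2\theta_2)$, integrate by parts in (B.8) and use (B.2):
$$\mathsf Z\le C\eta+C(|\Lambda|+\mathsf Z+\eta)\Big(\eta+\frac\eta{\kappa+|\Lambda|}\Big)\le C\eta+o(\mathsf Z).$$
Hence $\mathsf Z\le C\eta=o(\kappa)$.

*Step 3: comparison of consecutive spikes.* Choose $j$ to maximize $|b_j|/\varpi(\tau_j)$. By (B.10) and $\|X\|_\varpi=1$, this maximum is bounded below. Since $b_1=0$, (B.10) also shows that $j\to\infty$. So the jumps $j-2$, $j-1$ and $j$ belong to the cycle in the limit.

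Divide the solution by $b_j$ and the weight $\varpi_j$ by $\varpi(\tau_j)$, and center at $\tau_j$. By (B.9) and Steps 1 and 2, $Y=X-X_0$ solves (B.4) with $F=\Lambda X+o(\kappa)$ and $H=o(\kappa)$ in the weighted norms. Its $j$th shift is zero.

Write $\Lambda=\Lambda_R+i\Lambda_I$ and put $\varsigma=\Lambda_R+\Lambda_I^2+\kappa$. We may assume that
$$\Lambda_R/\varsigma\to x_1,\qquad \Lambda_I/\sqrt\varsigma\to x_2,\qquad \kappa/\varsigma\to x_3,\qquad x_1+x_2^2+x_3=1,$$
with $x_1,x_3\ge0$.

Between the jumps $j-2$ and $j$, a solution of (B.5) is determined by $\hat F$ and $b_j$. Let $\hat X_0+\Lambda\hat X_1+\Lambda^2\hat X_2+\cdots$ be the solution with $\hat F=\Lambda\hat X$ and $b_j=1$. Then $\hat X_n$ has forcing $\hat X_{n-1}$ and zero $j$th shift. By (B.7), the shifts of $\hat X_1$ and $\hat X_2$ at the jump $j-2$ are $m_1$ and $\frac12m_1^2-m_2$.

The operator $\mathcal A$ and the function $X_0$ are real. By Lemma B.4, $Y=O(\sqrt\varsigma)$. Lemma B.3 then gives
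$$\operatorname{Im}Y/\sqrt\varsigma\to x_2\hat X_1 .$$
The forcing of $\operatorname{Re}Y$ is $\Lambda_R\operatorname{Re}X-\Lambda_I\operatorname{Im}Y+o(\kappa)=O(\varsigma)$. A second application of Lemmas B.4 and B.3 gives
$$\operatorname{Re}Y/\varsigma\to x_1\hat X_1-x_2^2\hat X_2 .$$
Therefore
$$|b_{j-2}|^2=1+2\varsigma\big(m_1x_1+m_2x_2^2+o(1)\big).$$
On the other hand, the choice of $j$ gives
$$|b_{j-2}|^2\le e^{-2\kappa(\tau_j-\tau_{j-2})}=1-2\varsigma\big(Tx_3+o(1)\big).$$
So $m_1x_1+m_2x_2^2+Tx_3\le0$, which contradicts Lemma 5.2. This proves Theorem 6.2. ∎

## Appendix C. Proofs of Theorem 6.3 and Proposition 6.4

### C.1. The tail

We apply Fenichel's theorems [F] twice. First, for small $\delta$ the lower sheet persists as a four-dimensional slow manifold with one-dimensional unstable fibers. The flow on it depends smoothly on $(\delta,\tilde\delta,p)$, including at $\delta=0$ and $\tilde\delta=0$.

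Second, at $\tilde\delta=0$ this flow has the normally hyperbolic surface of equilibria $\{w=u_*(z),\ \dot w=0\}$. The surface persists for small $\tilde\delta$. In the variable $\tilde\delta\tau$, the flow on it is a smooth perturbation of $z'=v$, $v'=z-u_*(z)$. The rest state is a saddle of this planar system. Its unstable manifold is a graph $v=V(z)$ with $V(u_0)=0$ and $V'(u_0)>0$.

Fix a section $w=\text{const}\in(u_0,w_L)$ and a small $z_1>0$. Inside the slow manifold, the unstable manifold of the rest state meets the section in a curve parametrized by $z_h\in[u_0-z_1,u_0+z_1]$. On this curve, up to $O(\delta+\tilde\delta)$ in $C^1$, we have $(z,v)=(z_h,V(z_h))$, and $\dot w$ is the velocity of the frozen separatrix at $z_h$.

### C.2. The singular orbit

Let $\delta=0$. Follow this curve with the reduced flow, jumping as in Section 5.2. Let $t_k$ be the turning point of $w$ after the $k$th jump. Every jump crosses $w=w_{L}(z)$ or $w=w_R(z)$ transversally, and $\int g_wq'\ne0$ along the standing front $q$. So the fast connections are transverse, and the maps from one turning point to the next are smooth in $(w,z,v,\tilde\delta)$.

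At $\tilde\delta=0$, the map from one maximum of $w$ to the next is the identity, and half a turn preserves $(z,v)$. Hence the return map is $\mathrm{id}+O(\tilde\delta)$ in $C^1$. For $N\tilde\delta\le n_0$, its first $N$ iterates are $O(N\tilde\delta)$-close to the identity in $C^1$. Consequently
$$v(t_N)=V(z_h)+O(N\tilde\delta)\quad\text{in }C^1.$$
If $n_0\ll z_1$, this function of $z_h$ has exactly one zero. The zero is simple and satisfies $|z_h-u_0|\le CN\tilde\delta$. Reflection at $t_N$ gives the transverse symmetric orbit with $2N$ jumps.

Each full turn changes $v$ by $\tilde\delta\oint(z-w)\,d\tau+O(\tilde\delta^2)$. This is at most $-\tilde\delta/C$, because $z$ is near $u_0<w_m$. The lower bound on $z_h-u_0$ follows, and a) is proved.

### C.3. Control of the drift

For $\delta>0$, an error of size $o(1)$ in each turn could accumulate over $n_0/\tilde\delta$ turns. Reversibility prevents this. Put $e_k=|u'(t_k)|$.

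**Lemma C.1.** *Let $k\ge2$. Suppose that an orbit of (2.3) performs the jumps $k-1,\dots,k+2$ of the itinerary, in a fixed small neighborhood of the frozen skeleton. For small $\mu$,*
$$e_k+|w(t_{k+1})-w(t_{k-1})|\le C\tilde\delta+\tfrac14(e_{k-1}+e_{k+1}).$$

*Proof.* Take $t_k=0$, and let bars denote the reflected solution $\tau\mapsto(u,w,z)(-\tau)$. Put $t=t_{k+1}$ and $\bar t=-t_{k-1}$. Let $x$ and $\bar x$ be the positions in $\tau$ of the zeros of $u$ in $(0,t)$ and of $\bar u$ in $(0,\bar t)$. The two solutions have the same $(w,\dot w,z)$ at $0$, so they converge to the same singular half-cycle.

Let $\chi_1,\chi_2$ be fixed cutoffs with disjoint supports away from $0$, equal to $1$ near the limits of $x$ and $t$ respectively. Define
$$\vartheta(\tau)=\tau+(\bar x-x)\chi_1+(\bar t-t)\chi_2,\qquad \mathcal D=\sup_{[0,t]}|w-\bar w\circ\vartheta|+|x-\bar x|+|t-\bar t|+e_k .$$
The left side of the lemma is at most $\mathcal D$. If the lemma fails, then along a sequence we have $\tilde\delta=o(\mathcal D)$ and $e_{k-1}+e_{k+1}\le4\mathcal D$.

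The function $\phi=u-\bar u\circ\vartheta$ tends to zero uniformly. It vanishes at $0$ and at $x$, and $|\phi'(t)|\le4\mathcal D$. We have $z-\bar z\circ\vartheta=O(\tilde\delta)$, and $\bar u',\bar u''=o(1)$ wherever $\vartheta$ is not a translation. Therefore
$$\phi''+(g_u+o(1))\phi=-g_w\,(w-\bar w\circ\vartheta)+o(\mathcal D).$$
The compactness argument of Lemma B.1 gives $\phi=O(\mathcal D)$. The only new limits are constant-coefficient problems on a half-line with a Dirichlet or a Neumann condition, and these have no nonzero bounded solutions.

It follows that $(w-\bar w\circ\vartheta)/\mathcal D$ has bounded second derivative in $\tau$, so it converges in $C^1$ to some $\Xi$. Let $\Theta$ be the limit of $(\vartheta-\tau)/\mathcal D$. On the arcs, $\phi/\mathcal D\to G\,\Xi$, and so
$$\ddot\Xi=(1-G)\Xi-2\dot\Theta\ddot w-\ddot\Theta\dot w .$$
Thus $\Psi=\Xi+\Theta\dot w$ solves $\ddot\Psi=(1-G)\Psi$ on each arc. Since $\Psi(0)=\dot\Psi(0)=0$, it vanishes on $[0,x]$.

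At the jump, integration of the limiting $\phi$-equation against $q'$ gives $\Xi(x)=0$. As $\dot w(x)\ne0$, we get $\Theta(x)=0$. Then $\Psi=\Xi$ is $C^1$ near $x$, and $\Psi$ vanishes on $[x,t]$ as well.

Both $w$ and $\bar w\circ\vartheta$ turn at $t$, so $\dot\Xi(t)=0$. This gives $\Theta(t)\ddot w(t)=0$. Hence $\Theta\equiv0$ and $\Xi\equiv0$.

Finally, near $\xi=0$ the function $\phi/\mathcal D$ converges in $C^1$ to a bounded solution of the homogeneous Dirichlet problem on a half-line. So $2e_k=|\phi'(0)|=o(\mathcal D)$. All four terms of $\mathcal D$ are now $o(\mathcal D)$, a contradiction. ∎

By (4.2), each $e_k$ is $o(1)$. Summing Lemma C.1 and absorbing the $e_k$ gives
$$\sum_{k=2}^n|w(t_{k+1})-w(t_{k-1})|\le Cn\tilde\delta+o(1).\tag{C.1}$$

### C.4. Shooting

Attach to the curve of Section C.1 its fast unstable fibers, from the outer to the inner face of the lower box. This gives a rectangle of initial data, all of which converge to rest in backward time.

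Use stages $j=0,\dots,N$. Put $\Gamma_0=w-w_L(z)$ and $\epsilon_0=1$. For $1\le j<N$, put $\epsilon_j=-1$ and $\Gamma_j=(-1)^j(w-w_R(z))$ after $t_j$, and regard $\Gamma_j$ as $-\infty$ before $t_j$.

In stage $N$, the label is the sign of $u'$, counted positive outward, at the earlier of the exit time and $t_N$. On the exit faces, $u'=\nu_+(A-B)$ has the sign of $A$. So this label agrees with the convention of Section 4, and the sets $\{\ell_N=\pm1\}$ are open.

While the labels are being decided, $z$ and $v$ move by $O(n_0)$. By (C.1), the turning values of $w$ move by $O(n_0)+o(1)$. The first and last few half-turns are not covered by (C.1), and they add $O(h)+o(1)$. For small $z_1$, $n_0$ and $h$, the orbit therefore stays in the neighborhood required by Lemma C.1. So Lemma 4.1 applies, uniformly in $N$.

The two ends of each fiber have $\ell_0=\pm1$. On $Z_1=\{\ell_0=0\}$, the orbit reaches $t_N$ with $u'=\dot w=0$, and
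$$v(t_N)=V(z_h)+O(n_0)+o(1).$$
This is a continuous function on $Z_1$, with opposite signs at $z_h=u_0\pm z_1$. Lemma 3.1 gives a point of $Z_1$ with $v(t_N)=0$. Reflecting its orbit at $t_N$ gives an even homoclinic orbit with $2N$ zeros.

If $\delta\to0$ with $p$, $\tilde\delta$ and $N$ fixed, the jumps converge to fronts. Every limit is then a symmetric singular orbit with the same itinerary and $|z_h-u_0|\le z_1$. By the uniqueness in a), it is the orbit found there. This proves b). ∎

### C.5. Proof of Proposition 6.4

We compute at the pitchfork. The quasi-steady states and the sheets depend continuously on the parameters, and the numerical inequalities below are strict. So the contradiction persists nearby.

At the pitchfork, $u_0=-\frac13$ and
$$g(u,u,z)=-(u+\tfrac13)^3-(z+\tfrac13).$$
Put $b=z_h+\frac13$ and $a=\sqrt{\frac2{27}-b}$. Then $u_*=-\frac13-b^{1/3}$, $w_L=-\frac13-a$ and $w_R=-\frac13+a$. Property 2 requires $u_*<w_L$, so $0<b\le\frac2{27}$.

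On $[u_*,w_L]$ we have $U_-\ge u_*$. So the kinetic energy of the separatrix at $w_L$ is at most $\frac12b^{2/3}<0.09$. On $[w_L,w_R]$ we have $U_+\ge1/\sqrt3$. So reaching $w_R$ costs at least $2a(\frac1{\sqrt3}+\frac13)\ge1.8\,a$. Hence $a<0.05$, and therefore $b>0.07$.

By property 1, at the departure point
$$\tfrac12v^2=\int_0^b(t+t^{1/3})\,dt>\tfrac34b^{4/3}>0.02 .$$
Afterwards $z\ge-\frac13$ and $u\le\frac23$, so $\frac d{dz}\frac12v^2=z-u\ge-1$. By property 3, $z$ can increase by at most $a^2<0.0025$. Thus $v$ cannot return to zero. ∎
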